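\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large Stationary random solutions of semi-elliptic and parabolic equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

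Weiss answered a question of Mackey by constructing non-constant stationary random entire functions. We settle the corresponding question for all quasi-homogeneous partial differential operators with constant coefficients: every stationary solution is constant if and only if the operator is semi-elliptic and its orders in the different variables are pairwise distinct. We also show that every space-time stationary solution of a uniformly parabolic equation $\partial_tu=\partial_x(a\,\partial_xu)$ on the line is constant, where $a(x,t)$ is only measurable. No moment or growth condition is imposed. Both results rest on a deterministic Liouville theorem for solutions that are bounded outside sets of small density.

\section{Introduction}
By Liouville's theorem, a bounded entire function is constant. A random function on $\bR^d$ is called stationary if its law is invariant under all translations, and such a function is bounded on most of the space. Mackey asked whether a stationary random entire function can be non-constant. Weiss \cite{Weiss} showed that it can, using Runge's approximation theorem. Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS} proved that all such functions grow extremely fast and have extremely heavy tails, so Fourier analysis does not detect them.

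The same question arises for every equation
\begin{align}\label{pde}
p(\partial)u=0\quad\text{on }\bR^d,
\end{align}
where $p$ is a polynomial. Two lines of work point in opposite directions. Slutsky, Sodin and Wennman \cite{SSW} developed Weiss's construction into a general method for solving equations in a translation-equivariant way, and applied it to the Cauchy--Riemann, Laplace and heat operators. For the heat operator they approximate on compact sets whose time slices have connected complements, which requires at least two space dimensions.

On lattices one finds rigidity instead. Motivated by a question of Levine and Peres, Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} proved that a harmonic function which is bounded on a large portion of $\bZ^2$ is constant, and they observed that this fails for harmonic functions on $\bR^2$. Their theorem was extended to periodic planar graphs in \cite{BCG}, and Bou-Rabee \cite{BR} recently showed that stationary harmonic functions on lattices are constant.

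We know of no result that decides the question for the heat equation on the line, or more generally for
\begin{align}\label{par}
\partial_tu=\partial_x\big(a(x,t)\,\partial_xu\big)\quad\text{on }\bR^2,\qquad \kappa^{-1}\le a\le\kappa .
\end{align}
The parabolic Liouville theorems in \cite{Hirschman}, \cite{LZ} and, for random coefficients, in \cite{BCF} assume a growth bound or a sign condition. Stationarity supplies neither.

We show that (\ref{par}) has only constant stationary solutions, for every measurable $a$. For (\ref{pde}) we give a complete answer when $p$ is quasi-homogeneous. Apart from plane waves, non-constant stationary solutions can only be caused by two variables having the same order. Thus there are equations in every dimension that satisfy a continuous version of the theorem in \cite{BLMS}.

The proof has a local and a global part. Locally, a solution that is large at one point and not too much larger on a suitable box is large on a fixed fraction of that box. Globally, we link such boxes into chains. When the orders are distinct, we can make the boxes expand in some variables while they shrink in others. An infinite chain would then cover a half-line in a single variable, which is impossible if the solution is bounded on most of the space.

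Section \ref{sec2} contains the definitions. The global argument is carried out in Section \ref{sec3}. We treat (\ref{pde}) in Section \ref{sec4} and (\ref{par}) in Section \ref{sec5}; the main results are Theorem \ref{mackey} and Theorem \ref{rough}. In Section \ref{sec6} we apply them to equations driven by L\'evy white noise.

\section{Notation and Preliminaries}\label{sec2}
We write $|E|$ for the Lebesgue measure of a set $E$, and $\partial=(\partial_1,\dots,\partial_d)$. A \emph{box} is a product of compact intervals, and its \emph{radii} are the half-lengths of these intervals. It is \emph{centred} if its centre is the origin. The space of test functions is $\mathcal D(\bR^d)$, and $\cF\varphi(\xi)=\int e^{-i\langle x,\xi\rangle}\varphi(x)\,dx$. A random function or distribution is \emph{stationary} if its law is invariant under translations in all variables, including time. The value of a constant solution may be random.

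\begin{definition}
Let $w\in(0,\infty)^d$. A non-zero complex polynomial $p$ is \emph{quasi-homogeneous with weights $w$} if
\[
p(r^{w_1}z_1,\dots,r^{w_d}z_d)=r\,p(z)\quad\text{for all }r>0.
\]
Such a polynomial is \emph{semi-elliptic} if $p(i\xi)\ne0$ for all $\xi\in\bR^d\setminus\{0\}$. In that case $p$ contains a pure power of each $z_j$, so $m_j:=1/w_j$ is the degree of $p$ in $z_j$. We call $m_1,\dots,m_d$ the \emph{orders} of $p$.
\end{definition}

Exceptional sets will be measured by an iterated upper density. For an open set $E\subset\bR^k$ and $R>0$ put
\[
\theta_R(t):=\sup_B\frac{|\{y\in B:(y,t)\in E\}|}{|B|},\qquad t\in\bR,
\]
where $B$ runs over the centred boxes in $\bR^{k-1}$ with all radii at least $R$. For $k=1$ put $\theta_R:=\one_E$. We define
\[
\dens E:=\inf_{R>0}\,\limsup_{T\to\infty}\frac1{2T}\int_{-T}^T\theta_R(t)\,dt .
\]
If $B_n\subset\bR^k$ are centred boxes whose radii all tend to infinity, Fubini's theorem gives
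\begin{align}\label{fubini}
\dens E\ge\limsup_{n\to\infty}\frac{|E\cap B_n|}{|B_n|}.
\end{align}

\begin{definition}\label{epsbounded}
For a continuous function $u:\bR^d\to\bC$, $1\le k\le d$ and $S,M>0$ let
\[
E_k(S,M):=\Big\{y\in\bR^k:\max_{z\in[-S,S]^{d-k}}|u(y,z)|>M\Big\},
\]
so that $E_d(S,M)=\{|u|>M\}$. We call $u$ \emph{$\varepsilon$-bounded} if for every $k$ and every $S$ there is an $M$ with $\dens E_k(S,M)<\varepsilon$.
\end{definition}

The dependence of $M$ on $S$ is arbitrary, and nothing is assumed about the size of $u$ on the exceptional sets.

\begin{proposition}\label{stationary}
A stationary random continuous function on $\bR^d$ is almost surely $\varepsilon$-bounded for every $\varepsilon>0$.
\end{proposition}
\begin{proof}
Fix $k$ and $S\in\bN$. Let $\mathcal M_j$ be the centred Hardy--Littlewood maximal operator in the $j$-th variable. It preserves stationarity. By Wiener's dominated ergodic theorem (see \cite{Krengel}), $\bE(\mathcal M_jf(0))^2\le C\,\bE f(0)^2$ for every measurable stationary field $f\ge0$. The random variable
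\[
Y_M:=(\mathcal M_k\cdots\mathcal M_1\one_{E_k(S,M)})(0)
\]
is an upper bound for $\dens E_k(S,M)$ and is non-increasing in $M$. Since $\bE Y_M^2\le C^k\,\bP(0\in E_k(S,M))\to0$ as $M\to\infty$, we have $Y_M\to0$ almost surely. It suffices to consider these countably many pairs $(k,S)$.
\end{proof}

\section{A boundedness theorem}\label{sec3}
No differential equation is used in this section. We isolate a local property of a function and show that it upgrades $\varepsilon$-boundedness to boundedness.

Let $u:\bR^d\to\bC$ be continuous, $w\in(0,\infty)^d$ and $\lambda_0\ge1$. A \emph{state} is a pair $\omega=(x,r)\in\bR^d\times(0,\infty)$ with $\log|u(x)|\ge\lambda_0$. We set
\[
\lambda(\omega):=\log|u(x)|,\qquad L_j(\omega):=\lambda(\omega)\,r^{w_j},
\]
and let $Q(\omega)$ be the box with centre $x$ and radii $L_j(\omega)$. The state is \emph{regular} if $|u|\le e^{2\lambda(\omega)}$ on $Q(\omega)$. A regular state stays regular when $r$ is decreased.

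\begin{definition}
The function $u$ has the \emph{Remez property} with weights $w$ and constant $c_0>0$ if, for some $\lambda_0\ge1$, every regular state satisfies
\begin{align}\label{remez}
\big|\{y\in Q(\omega):|u(y)|\ge e^{\lambda(\omega)/2}\}\big|\ge c_0\,|Q(\omega)|.
\end{align}
\end{definition}

\begin{theorem}\label{chain}
Let $0<w_1<\dots<w_d$ and $c_0>0$. There is an $\varepsilon=\varepsilon(w,c_0)>0$ such that every continuous $\varepsilon$-bounded function which has the Remez property with weights $w$ and constant $c_0$ is bounded.
\end{theorem}

The first step of the proof is the usual point selection argument, as in the doubling lemma of \cite{PQS}. We then repeat the selection once for each variable. A Remez inequality is also combined with a covering argument in \cite{BLMS}.

\begin{proof}
Fix numbers
\[
\beta_0>\frac1{w_1}>\beta_1>\frac1{w_2}>\dots>\beta_{d-1}>\frac1{w_d}>\beta_d=0
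\]
and put $\gamma_{k,j}:=1-\beta_kw_j$. Then $\gamma_{k,j}>0$ for $j\le k$ and $\gamma_{k,j}<0$ for $j>k$. The positive constants $C$ and $c$ below depend only on $w$. We prove the following statement for $k=0,\dots,d$, provided that $\varepsilon/c_0$ is small enough.

\medskip
\noindent$(T_k)$ \emph{For every state $\omega=(x,r)$ there are a regular state $\omega'=(x',r')$ and a number $\mu\ge1$ such that $\lambda(\omega')=\mu\lambda(\omega)$, $r'=\mu^{-\beta_k}r$ and}
\[
|x_j'-x_j|\le C\max\{L_j(\omega),L_j(\omega')\},\qquad 1\le j\le d.
\]
In this situation $L_j(\omega')=\mu^{\gamma_{k,j}}L_j(\omega)$.

\medskip
\emph{Step 1: proof of $(T_0)$.} If $\omega$ is not regular, choose $y\in Q(\omega)$ with $\log|u(y)|=\mu\lambda(\omega)$ and $\mu>2$, and replace $\omega$ by $(y,\mu^{-\beta_0}r)$. The $j$-th coordinate moves by at most $L_j(\omega)$, and $L_j$ is multiplied by at most $2^{\gamma_{0,j}}<1$. If we iterate, the $j$-th coordinate moves by at most $CL_j(\omega)$ in total, while $\lambda$ at least doubles each time. As $u$ is locally bounded, the iteration ends at a regular state.

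\medskip
\emph{Step 2: construction of a chain.} Assume $(T_{k-1})$ and let $\omega=(x,r)$ be a state. Apply $(T_{k-1})$ to $\omega$ to obtain $\omega_0$. Given $\omega_n=(x^n,r_n)$, apply $(T_{k-1})$ to $(x^n,2r_n)$ to obtain $\omega_{n+1}$. All $\omega_n$ are regular, the numbers $\mu_n:=\lambda(\omega_n)/\lambda(\omega)\ge1$ are non-decreasing, and
\begin{align}\label{radii}
r_n=2^n\mu_n^{-\beta_{k-1}}r,\qquad L_j(\omega_n)=2^{nw_j}\mu_n^{\gamma_{k-1,j}}L_j(\omega).
\end{align}
For $j<k$ we have $L_j(\omega_{n+1})\ge2^{w_j}L_j(\omega_n)$. Summing the displacements gives
\begin{align}\label{low}
|x_j^n-x_j|\le CL_j(\omega_n),\qquad j<k.
\end{align}
For $j\ge k$ we have $L_j(\omega_{n+1})\le2^{w_j}L_j(\omega_n)$, and therefore
\begin{align}\label{step}
|x^0_j-x_j|\le CL_j(\omega),\qquad |x_j^{n+1}-x_j^n|\le CL_j(\omega_n),\qquad j\ge k.
\end{align}

Put $\Delta:=\beta_{k-1}-\beta_k>0$. Let $N$ be the first $n$ with $\mu_n^\Delta\le2^n$, and let $N=\infty$ if there is none. By monotonicity, $\mu_n^\Delta\ge2^{n-1}$ for all finite $n\le N$. Since $w_j\Delta+\gamma_{k-1,j}=\gamma_{k,j}$, it follows from (\ref{radii}) that
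\[
L_j(\omega_n)\le C\,2^{n\gamma_{k,j}/\Delta}L_j(\omega),\qquad j\ge k,\ n\le N.
\]
Together with (\ref{step}) this yields, for $n\le N$,
\begin{align}
|x_k^n-x_k|&\le C\,2^{n\gamma_{k,k}/\Delta}L_k(\omega)\le C\mu_n^{\gamma_{k,k}}L_k(\omega),\label{mid}\\
|x_j^n-x_j|+L_j(\omega_n)&\le CL_j(\omega),\qquad j>k.\label{high}
\end{align}
Suppose that $N<\infty$ and put $r':=\mu_N^{-\beta_k}r$. Then $r_N/r'=2^N\mu_N^{-\Delta}\in[1,2]$. Hence $\omega':=(x^N,r')$ is regular, and (\ref{low}), (\ref{mid}) and (\ref{high}) show that it satisfies $(T_k)$.

\medskip
\emph{Step 3: $N$ is finite.} Suppose that $N=\infty$. Then $\lambda(\omega_n)\to\infty$. Let $I_n$ be the closed interval with centre $x_k^n$ and radius $CL_k(\omega_n)$, where $C\ge1$ is as in (\ref{step}). Consecutive intervals intersect. For $j<k$ we have $L_j(\omega_n)\to\infty$. So by (\ref{low}) and (\ref{high}) there are $S>0$ and centred boxes $B_n\subset\bR^{k-1}$ with radii $CL_j(\omega_n)$ such that
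\[
Q(\omega_n)\subset B_n\times I_n\times[-S,S]^{d-k}\quad\text{for large }n.
\]
For $k=1$ the factor $B_n$ is omitted.

First assume that $\bigcup_nI_n$ is bounded. If $k=1$, the sequence $(x^n)$ is bounded, which contradicts $\lambda(\omega_n)\to\infty$. If $k\ge2$, enlarge $S$ so that all $I_n$ lie in $[-S,S]$. For every $M$, projecting the set in (\ref{remez}) to the first $k-1$ coordinates gives
\[
|E_{k-1}(S,M)\cap B_n|\ge cc_0|B_n|\quad\text{for large }n.
\]
By (\ref{fubini}), $\dens E_{k-1}(S,M)\ge cc_0$ for every $M$. This is impossible if $\varepsilon\le cc_0$.

Now assume that $\bigcup_nI_n$ is unbounded. Fix $M$ and $R$, and let $\theta_R$ be the function associated with $E_k(S,M)$. Projecting to the first $k$ coordinates, we find an $n_0$ such that
\[
\int_{I_n}\theta_R(t)\,dt\ge cc_0|I_n|\quad\text{for }n\ge n_0.
\]
The sets $J_m:=I_{n_0}\cup\dots\cup I_m$ are intervals with $|J_m|\to\infty$. A finite family of intervals has a subfamily with the same union that covers no point more than twice. Hence $\int_{J_m}\theta_R\ge cc_0|J_m|/2$. Since $J_m\subset[-T,T]$ for $T=|J_m|+|x_k^{n_0}|$, we obtain $\dens E_k(S,M)\ge cc_0/4$ for every $M$. This is impossible if $\varepsilon\le cc_0/4$. Thus $(T_k)$ holds.

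\medskip
\emph{Step 4: conclusion.} Choose $M$ with $\dens\{|u|>M\}<\varepsilon$. If $u$ is unbounded, there is an $x$ with $|u(x)|>\max\{M^2,e^{\lambda_0}\}$. Apply $(T_d)$ to $(x,r)$ and let $r\to\infty$. All radii $L_j(\omega')$ tend to infinity, and for large $r$ the box $Q(\omega')$ lies in the centred box with radii $CL_j(\omega')$. Now (\ref{remez}) and (\ref{fubini}) give $\dens\{|u|>M\}\ge cc_0$, a contradiction if $\varepsilon\le cc_0$.
\end{proof}

\section{Quasi-homogeneous equations}\label{sec4}
\subsection{A Liouville theorem}
Let $p$ be quasi-homogeneous and semi-elliptic. Then all distributional solutions of $p(\partial)u=0$ on an open set are smooth \cite[Theorem 11.1.11]{Hormander}. By the closed graph theorem, applied to the bounded solutions on $(-1,1)^d$, there is an $A\ge1$ such that every solution of (\ref{pde}) satisfies
\begin{align}\label{gradient}
|\partial_ju(x)|\le A\max_{x+[-1,1]^d}|u|,\qquad x\in\bR^d,\ 1\le j\le d.
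\end{align}
Moreover, the set of solutions is invariant under the rescalings
\begin{align}\label{scaling}
u\mapsto u(x_1+r^{w_1}\,\cdot\,,\dots,x_d+r^{w_d}\,\cdot\,).
\end{align}
We use the following case of the Remez inequality \cite[Theorem 5.1.1]{BE}. If a polynomial in one variable of degree at most $N$ has modulus at most $H$ on a subset of $[0,1]$ of measure $8/9$, then it has modulus at most $2^NH$ on $[0,1]$. Comparing solutions with polynomials is a standard idea in quantitative unique continuation, see \cite{LM}.

\begin{proposition}\label{remezconst}
Let $p$ be quasi-homogeneous with weights $w$ and semi-elliptic. Every solution of $(\ref{pde})$ has the Remez property with weights $w$ and a constant depending only on $p$.
\end{proposition}
\begin{proof}
Take $\lambda_0=4$. By (\ref{scaling}) we may assume that $|u(0)|=e^\lambda$ with $\lambda\ge4$, and that $|u|\le e^{2\lambda}$ on $[-\lambda,\lambda]^d$. Put $N:=\lceil\lambda/4\rceil\le\lambda/2$. Derivatives of solutions are solutions, so iterating (\ref{gradient}) gives $|\partial^\alpha u|\le A^Ne^{2\lambda}$ on $[-\lambda/2,\lambda/2]^d$ for $|\alpha|=N$. Let $q$ be the Taylor polynomial of $u$ at $0$ of degree $N-1$, and let $\delta:=(4e^9dA)^{-1}$. On $Q':=[-\delta\lambda,\delta\lambda]^d$ we have
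\[
|u-q|\le\frac{(dA\delta\lambda)^N}{N!}\,e^{2\lambda}\le(4edA\delta)^Ne^{8N}=1.
\]
Since $|q(0)|=e^\lambda>2^N(e^{\lambda/2}+1)$, the Remez inequality shows that for every boundary point $y$ of $Q'$ the set
\[
\{\rho\in[0,1]:|q(\rho y)|>e^{\lambda/2}+1\}
\]
has measure at least $1/9$. Integrating over the rays, we see that $|u|\ge e^{\lambda/2}$ on a subset of $Q'$ of measure at least $9^{-d}|Q'|$. So (\ref{remez}) holds with $c_0=(\delta/9)^d$.
\end{proof}

\begin{theorem}\label{liouville}
Let $p$ be quasi-homogeneous and semi-elliptic with orders $m_1>\dots>m_d$. There is an $\varepsilon=\varepsilon(p)>0$ such that every $\varepsilon$-bounded solution of $(\ref{pde})$ is constant.
\end{theorem}
\begin{proof}
By Proposition \ref{remezconst} and Theorem \ref{chain}, the solution is bounded. From (\ref{gradient}) and (\ref{scaling}) we get $|\partial_ju|\le Ar^{-w_j}\sup|u|$ for all $r>0$. Let $r\to\infty$.
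\end{proof}

\begin{remark}
For the heat equation in the variables $(x,t)$, both conditions in Definition \ref{epsbounded} are needed. The solution $e^{-t}\sin x$ satisfies the condition for $k=1$. Tychonoff's solution $\sum_ng^{(n)}(t)x^{2n}/(2n)!$, with $g\ne0$ compactly supported and of Gevrey order less than $2$, vanishes outside a strip and so satisfies the condition for $k=2$.
\end{remark}

\subsection{Mackey's question}
We can now characterize the quasi-homogeneous equations that have no stationary solutions other than constants.

\begin{theorem}\label{mackey}
For a quasi-homogeneous polynomial $p$ in $d\ge1$ variables, the following are equivalent.
\begin{itemize}
\item[i)] Every stationary complex-valued random distribution $u$ with $p(\partial)u=0$ is almost surely constant.
\item[ii)] The polynomial $p$ is semi-elliptic and its orders are pairwise distinct.
\end{itemize}
\end{theorem}
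\begin{proof}
Assume ii) and relabel the variables so that the orders decrease. A stationary solution is a stationary random smooth function. Hence i) follows from Proposition \ref{stationary} and Theorem \ref{liouville}.

If $p(i\xi)=0$ for some real $\xi\ne0$, let $\Theta$ be uniformly distributed on $[0,2\pi]$. Then $e^{i\langle\xi,x\rangle+i\Theta}$ is a non-constant stationary solution.

Finally, let $p$ be semi-elliptic with $m_j=m_k=m$ for some $j\ne k$. Setting the other variables equal to zero, we obtain a homogeneous polynomial $p_0(z_j,z_k)$ of degree $m$. The polynomial $p_0(1,\cdot)$ has degree $m\ge1$, so it has a root $\zeta$, and $\zeta\notin\bR$ by semi-ellipticity. By Weiss's theorem \cite{Weiss}, there is an almost surely non-constant random entire function $f$ whose law is invariant under all translations of $\bC$. Then $u(x):=f(x_j+\zeta x_k)$ is stationary and non-constant, and
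\[
p(\partial)u(x)=p_0(1,\zeta)\,f^{(m)}(x_j+\zeta x_k)=0.\qedhere
\]
\end{proof}

\begin{example}
The heat operator $\partial_t-\Delta$ on $\bR^n\times\bR$ has orders $(2,\dots,2,1)$. All its stationary solutions are constant if and only if $n=1$. The operator
\[
\partial_t-\partial_1^2+\partial_2^4-\dots+(-1)^n\partial_n^{2n}
\]
has only constant stationary solutions for every $n$. So does $\partial_x^4-\partial_y^2$, in contrast to $\partial_x^4+\partial_y^4$.
\end{example}

\section{Parabolic equations with measurable coefficients}\label{sec5}
We turn to (\ref{par}), where $a:\bR^2\to[\kappa^{-1},\kappa]$ is measurable. A \emph{solution} is a real continuous function with $\partial_xu\in L^2_{loc}$ that satisfies the equation weakly. This class of equations is invariant under reflection in $x$ and under (\ref{scaling}) with $w=(1/2,1)$. Taylor polynomials are no longer available, and we obtain the Remez property by counting sign changes.

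Related propagation of smallness estimates were proved in \cite{AE} for measurable coefficients independent of time, and in \cite{Zhu} for the heat equation with a bounded space-time potential. We do not use them.

\subsection{Classical estimates}
Suppose for the moment that $a$ is smooth with bounded derivatives. The \emph{diffusion started at $(x,t)$} is the process $(X_s)_{s\ge0}$ with $X_0=x$ and generator $\partial_x(a(\cdot,t-s)\partial_x)$ at time $s$. We realize it on a Brownian filtration $(\mathcal G_s)$. For a solution $u$, the process $u(X_s,t-s)$ is a local martingale.

There is a constant $K=K(\kappa)\ge1$ such that
\begin{align}
\bP\Big(\sup_{s\le\tau}|X_s-x|\ge\rho\Big)&\le Ke^{-\rho^2/(K\tau)},&&\rho,\tau>0,\label{exit}\\
\bP\big(|X_s-(x-s)|<1\text{ for all }s\le m\big)&\ge e^{-Km},&&m\in\bN,\label{tube}
\end{align}
and such that every non-negative continuous subsolution $U$ satisfies
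\begin{align}\label{moser}
U(x,t)^2\le K\int_{t-1}^t\int_{x-1}^{x+1}U^2 .
\end{align}
Estimate (\ref{exit}) is the usual consequence of Aronson's upper bound \cite{Aronson}, and (\ref{moser}) is due to Moser \cite{Moser}. For (\ref{tube}), use the lower bound for the killed heat kernel in \cite{FS}. It shows that a diffusion started within $1/32$ of a point $y$ has probability at least $c(\kappa)>0$ of staying within $1/4$ of $y$ for time $1/16$ and ending within $1/32$ of $y-1/16$. Then apply the Markov property $16m$ times. We also use Nash's interior H\"older estimate, whose constants depend only on $\kappa$ and which holds for measurable $a$, see \cite{Moser}.

The maximum principle will be used in the following form, which is immediate from optional stopping.
\begin{itemize}
\item[(P)] If $(Y_s)_{0\le s\le\tau}$ is a bounded continuous martingale with $Y_0>b$, then with positive probability $Y_s>b$ for all $s\le\tau$.
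\end{itemize}

\subsection{Sign changes}
The next proposition says that a solution with a high and narrow peak had many sign changes at an earlier time. Its proof combines the determinant identity of Karlin and McGregor \cite{KM}, the choice of a minor of maximal volume (see \cite{GT}), and Sturm's principle that sign changes are not created (see \cite{Angenent}).

\begin{proposition}\label{signs}
There is a constant $K_1=K_1(\kappa)$ with the following property. Let $a$ be smooth with bounded derivatives, let $n\in\bN$, and let $v$ be a bounded solution on $\bR\times(-14n,0]$, continuous up to the initial time, such that
\[
|v(0,0)|\ge e^{K_1n},\qquad\big|\{x\in[-12n,12n]:|v(x,0)|>1\}\big|<2n .
\]
Then there are points $y_1<\dots<y_n$ at which $v(\cdot,-14n)$ has alternating signs and modulus greater than $1$.
\end{proposition}
\begin{proof}
Put $N:=2n$, $\tau:=7N$ and $b:=3Ne^{14KN}$. Choose $K_1$ so that $e^{K_1n}>b$ for all $n$. We may assume that $v(0,0)>b$. By (P) there is a continuous function $\Gamma:[0,\tau]\to\bR$ with
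\[
\Gamma(0)=0,\qquad v(\Gamma(s),-s)>b\quad\text{for }0\le s\le\tau.
\]
After a reflection we may assume that $\Gamma(\tau)\ge0$. Extend $\Gamma$ continuously to $\bR$ by constants. At least $N$ of the intervals $[3l-1,3l]$, $1\le l\le2N$, contain a point where $|v(\cdot,0)|\le1$. So there are points
\[
2\le z_1<\dots<z_N\le6N,\qquad z_{i+1}-z_i\ge2,\qquad|v(z_i,0)|\le1 .
\]

\emph{Step 1: a large determinant.} The function $\Gamma(s)+s$ starts at $0$ and is at least $7N$ at time $\tau$. Let $s_i\le\tau$ be the first time at which it equals $z_i+1$. Put $s_0:=0$ and $J_i:=(s_{i-1},s_i]$. Let $X^1,\dots,X^N$ be independent diffusions started at the points $(z_i,0)$, and define
\[
\zeta_i:=\inf\{s\ge0:X^i_s=\Gamma(s)\},\qquad H_{ij}:=\bP(\zeta_i\in J_j).
\]
Then
\[
\det H=\sum_\pi\operatorname{sgn}(\pi)\,\bP(\zeta_i\in J_{\pi(i)}\text{ for all }i).
\]
Consider the configurations in which two paths meet before either has reached $\Gamma$. Exchange the two paths after the first such meeting, taking the lexicographically first pair in case of a tie. By the strong Markov property this involution preserves the law, and it reverses the sign of $\pi$. So these configurations cancel. In the remaining ones the paths reach $\Gamma$ in the order of their starting points, which forces $\pi$ to be the identity. Hence $\det H$ is the probability that no such meeting occurs and $\zeta_i\in J_i$ for all $i$.

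This event occurs if $|X_s^i-(z_i-s)|<1$ for all $s\le\tau$ and all $i$. Indeed, these tubes are disjoint, the $i$-th tube lies to the right of $\Gamma$ up to time $s_{i-1}$, and it lies to the left of $\Gamma$ at time $s_i$. By (\ref{tube}),
\begin{align}\label{det}
\det H\ge e^{-7KN^2}.
\end{align}

\emph{Step 2: interpolation.} Let $V_k$ be the largest modulus of a $k\times k$ minor of $H$. The entries of $H$ are non-negative and its row sums are at most $1$, so $V_k\le1$. By (\ref{det}), all $V_k$ are positive and $V_N/V_n\ge e^{-7KN^2}$. Hence there is a $k$ with $n<k\le N$ and $V_k/V_{k-1}\ge e^{-14KN}$.

Take a submatrix that attains $V_k$, with rows $i_1<\dots<i_k$. By Cramer's rule, the entries of its inverse have modulus at most $e^{14KN}$. So there are real numbers $c_1,\dots,c_N$ with
\begin{align}\label{interpolation}
|c_j|\le b,\qquad\sum_{j=1}^NH_{i_lj}\,c_j=3(-1)^l\quad\text{for }1\le l\le k.
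\end{align}

\emph{Step 3: following the signs backwards.} For $x>\Gamma(s)$, let $h_j(x,-s)$ be the probability that the diffusion started at $(x,-s)$ first hits the curve $\{(\Gamma(s'),-s')\}$ at a parameter $s'\in J_j$. By the strong Markov property and interior regularity, $h_j$ is a continuous solution in the open region to the right of the curve. Put $W:=v+\sum_jc_jh_j$ there. For one diffusion $X$ started at $(z_{i_l},0)$, with hitting time $\zeta$, the process
\[
Y_s:=v\big(X_{s\wedge\zeta},-(s\wedge\zeta)\big)+\sum_{j=1}^Nc_j\,\bP(\zeta\in J_j\mid\mathcal G_s),\qquad0\le s\le\tau,
\]
is a bounded continuous martingale, and $Y_s=W(X_s,-s)$ for $s<\zeta$. If $\zeta\le\tau$, then $Y_\tau>0$, because $v>b$ on the curve and the $J_j$ are disjoint. If $\zeta>\tau$, then $Y_\tau=v(X_\tau,-\tau)$.

By (\ref{interpolation}), $(-1)^lY_0\ge2$. Using (P), choose for each $l$ a path along which $(-1)^lY_s>1$ for all $s\le\tau$. The paths with odd $l$ do not reach $\Gamma$ by time $\tau$. To the right of $\Gamma$, paths of different parity cannot meet, since $W$ has opposite signs on them. So the paths with even $l$ stay to the right of the first path and do not reach $\Gamma$ either. The $k$ endpoints are therefore in increasing order, and $(-1)^lv>1$ at the $l$-th of them.
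\end{proof}

\subsection{The Liouville theorem}
Each sign change gives a component of the set where the solution is large, and a growth estimate of Landis type \cite{Landis} bounds the area of each component from below. The topology of level sets is also central to the discrete argument in \cite{BCG}.

\begin{proposition}\label{remezrough}
Every solution of $(\ref{par})$ has the Remez property with weights $(1/2,1)$ and a constant depending only on $\kappa$.
\end{proposition}
\begin{proof}
After rescaling, $|u(0,0)|=e^\lambda$ and $|u|\le e^{2\lambda}$ on $Q=[-\lambda,\lambda]^2$. We may take $\lambda$ large in terms of $\kappa$.

\emph{Step 1: smooth coefficients.} Let $a_m$ be mollifications of $a$. Let $u_m$ solve the equation with coefficient $a_m$ in $Q$, with the same values as $u$ on the parabolic boundary. Then $|u_m|\le e^{2\lambda}$. The energy estimate bounds $\|u_m-u\|_{L^2(Q)}$ by a fixed multiple of $\|(a_m-a)\partial_xu\|_{L^2(Q)}$, which tends to $0$. By Nash's estimate, $u_m\to u$ locally uniformly in the interior of $Q$.

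It therefore suffices to prove the following. If $a$ is smooth with bounded derivatives, $|u(0,0)|\ge e^\lambda/2$ and $|u|\le e^{2\lambda}$ in the interior of $Q$, then
\[
G:=\{|u|>e^{\lambda/2}\}\cap[-3\lambda/4,3\lambda/4]^2
\]
has area at least $c(\kappa)\lambda^2$.

Put $n:=\lceil\eta\lambda\rceil$, where $\eta=\eta(\kappa)>0$ is so small that, for large $\lambda$,
\begin{align}\label{eta}
15n\le\frac\lambda{16},\qquad e^{K_1n}\le\frac{e^{\lambda/2}}8,\qquad2e^{2\lambda}K\exp\Big(-\frac{(\lambda/16)^2}{14Kn}\Big)\le1 .
\end{align}
If the section of $G$ at every time in $[-n,0]$ has length at least $2n$, then $|G|\ge2\eta^2\lambda^2$ and we are done. So assume that the section at some time $t_*\in[-n,0]$ has length less than $2n$. Put $t_1:=t_*-14n$.

\emph{Step 2: many components.} Stop the diffusion started at the origin when it has moved by $\lambda/16$ or has reached the time level $t_*$. By (\ref{exit}) and (\ref{eta}), there is an $x_*$ with $|x_*|\le\lambda/16$ and $|u(x_*,t_*)|\ge e^\lambda/2-1$.

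Let $\chi:\bR\to[0,1]$ be continuous, equal to $1$ on $[-3\lambda/16,3\lambda/16]$ and supported in $[-\lambda/4,\lambda/4]$. Let $v$ be the bounded solution on the whole line with $v(\cdot,t_1)=\chi u(\cdot,t_1)$. The same stopping argument, applied to $u-v$, gives $|u-v|\le1$ on $[-\lambda/8,\lambda/8]\times\{t_*\}$. By (\ref{eta}), Proposition \ref{signs} applies to $v/(2e^{\lambda/2})$ with the origin moved to $(x_*,t_*)$. We obtain points $y_1<\dots<y_n$ in $[-\lambda/4,\lambda/4]$ at which $u(\cdot,t_1)$ has alternating signs and modulus greater than $2e^{\lambda/2}$.

Let $D:=[-3\lambda/4,3\lambda/4]\times[-3\lambda/4,t_1]$, and let $\Omega_l$ be the component of $G\cap D$ that contains $(y_l,t_1)$. The sign of $u$ is constant on $\Omega_l$. By (P), the point $(y_l,t_1)$ is joined inside $\Omega_l$ to the parabolic boundary of $D$. This curve separates in $D$ the points $(y_i,t_1)$ with $i<l$ from those with $i>l$. Between two points of equal sign lies one of the opposite sign, so the components $\Omega_1,\dots,\Omega_n$ are distinct.

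\emph{Step 3: the area of a component.} Fix $l$. The function $U:=(|u|-e^{\lambda/2})\one_{\Omega_l}$ is a non-negative continuous subsolution in $D$. For $0\le i\le m:=\lfloor\lambda/4\rfloor$ put
\[
R_i:=[y_l-i,y_l+i]\times[t_1-i,t_1],\qquad S_i:=\max_{R_i}U.
\]
Then $1\le S_0\le\dots\le S_m\le e^{2\lambda}$. So $S_{i+1}>e^{20}S_i$ holds for at most $\lambda/10$ indices. For large $\lambda$, at least $\lambda/10$ indices $i\in\{1,\dots,m-1\}$ satisfy $S_{i+1}\le e^{20}S_i$.

For such an index, apply (\ref{moser}) at a point of the parabolic boundary of $R_i$ where $U=S_i$. Up to a null set, the domain of integration lies in $R_{i+1}\setminus R_{i-1}$. Hence
\[
|\Omega_l\cap(R_{i+1}\setminus R_{i-1})|\ge\frac{S_i^2}{KS_{i+1}^2}\ge\frac{e^{-40}}K .
\]
Each point lies in at most two of these shells, so $|\Omega_l|\ge e^{-40}\lambda/(20K)$. Summing over $l$ gives $|G|\ge e^{-40}\eta\lambda^2/(20K)$.
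\end{proof}

\begin{theorem}\label{rough}
Let $\kappa\ge1$.
\begin{itemize}
\item[i)] There is an $\varepsilon=\varepsilon(\kappa)>0$ such that, for every measurable $a:\bR^2\to[\kappa^{-1},\kappa]$, every $\varepsilon$-bounded solution of $(\ref{par})$ is constant.
\item[ii)] Let $u$ be a stationary random function on $\bR^2$ that almost surely solves $(\ref{par})$ for some, possibly random, measurable coefficient $a$. Then $u$ is almost surely constant.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{remezrough} and Theorem \ref{chain}, an $\varepsilon$-bounded solution is bounded. Nash's estimate on arbitrarily large parabolic cylinders shows that it is constant. Part ii) follows from i) and Proposition \ref{stationary}.
\end{proof}

Since the coefficient may depend on the solution, we also get uniqueness for nonlinear equations.

\begin{corollary}
Let $\Phi:\bR\to\bR$ be Lipschitz with $\kappa^{-1}\le\Phi'\le\kappa$ almost everywhere, and let $f$ be a random distribution on $\bR^2$. Let $u_1,u_2$ be jointly stationary real continuous random functions with $\partial_xu_i\in L^2_{loc}$ that both solve
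\[
\partial_tu=\partial_x\big(\Phi(\partial_xu)\big)+f .
\]
Then $u_1-u_2$ is almost surely constant.
\end{corollary}
\begin{proof}
The difference solves (\ref{par}) with $a=(\Phi(\partial_xu_1)-\Phi(\partial_xu_2))/(\partial_xu_1-\partial_xu_2)$, where $a:=1$ if the denominator vanishes.
\end{proof}

\section{Equations driven by L\'evy white noise}\label{sec6}
A \emph{L\'evy white noise} with triplet $(\sigma^2,b,\nu)$ is a real random distribution $\dot L$ with
\[
\bE e^{i\langle\dot L,\varphi\rangle}=\exp\int_{\bR^d}\psi(\varphi(x))\,dx
\]
for real $\varphi\in\mathcal D(\bR^d)$, where $\psi$ is the L\'evy--Khintchine exponent of the triplet. It is \emph{non-deterministic} if $\sigma\ne0$ or $\nu\ne0$. If it is centred with finite variance, it extends to $g\in L^2(\bR^d)$ with $\bE\langle\dot L,g\rangle^2=c_2\|g\|_2^2$. If moreover $\nu$ has bounded support, then
\begin{align}\label{fourth}
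\bE\langle\dot L,g\rangle^4=3c_2^2\|g\|_2^4+c_4\|g\|_4^4
\end{align}
for $g\in L^2\cap L^4$, with a finite constant $c_4$.

We consider stationary random distributions $s$ that satisfy
\begin{align}\label{spde}
p(\partial)s=\dot L .
\end{align}
They need not be tempered, adapted or measurable with respect to the noise.

One candidate is obtained by applying the noise to the convolution of a test function with a fundamental solution, as in \cite[Section 3]{Berger}. We need only the $L^2$ form of this construction. Let $\dot L$ be centred with finite variance, and let $\mathfrak m\in L^2_{loc}$ be bounded outside a ball, with $\mathfrak m(-\xi)=\overline{\mathfrak m(\xi)}$. Then
\begin{align}\label{filter}
\langle T_{\mathfrak m}\dot L,\varphi\rangle:=\langle\dot L,\cF^{-1}(\mathfrak m\,\cF\varphi)\rangle
\end{align}
is linear and continuous in probability, so it defines a random distribution \cite[Corollary 4.2]{Walsh}. The operation $T_{\mathfrak m}$ commutes with translations.

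\begin{theorem}\label{levy}
Let $p$ have real coefficients and be quasi-homogeneous and semi-elliptic with pairwise distinct orders. Let $\dot L$ be a non-deterministic L\'evy white noise.
\begin{itemize}
\item[i)] If $\sum_j1/m_j>2$ and $\dot L$ is centred with finite variance, then $(\ref{spde})$ has a stationary solution, which is unique up to an additive random constant.
\item[ii)] If $\sum_j1/m_j\le2$, then $(\ref{spde})$ has no stationary solution.
\end{itemize}
\end{theorem}
In particular, $\partial_ts=\partial_x^2s+\dot L$ has no stationary solution on $\bR^2$, however heavy the tails of $s$ are allowed to be.
\begin{proof}
By scaling, $1/p(-i\,\cdot)$ is square integrable near $0$ if and only if $\sum_j1/m_j>2$.

i) With $\mathfrak m=1/p(-i\,\cdot)$, the distribution $s_0:=T_{\mathfrak m}\dot L$ is a stationary solution. If $s$ is another one, then $(s,\dot L)=(s,p(\partial)s)$ is stationary, and hence so is $s-s_0$. By Theorem \ref{mackey}, $s-s_0$ is constant.

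ii) Suppose that a stationary solution exists. We first remove the large jumps. Write $\dot L=\dot L_1+\dot L_2$ in law, with independent L\'evy white noises, where $\dot L_1$ is non-deterministic and its L\'evy measure has bounded support. Let $\dot L_1'$ be a further independent copy of $\dot L_1$. Given these three noises, sample $s$ and $s'$ independently from the regular conditional law of the solution given its noise, evaluated at $\dot L_1+\dot L_2$ and at $\dot L_1'+\dot L_2$ respectively. For each translation, this conditional law is almost surely equivariant. So $v:=s-s'$ is stationary and solves $p(\partial)v=\dot Z$, where $\dot Z:=\dot L_1-\dot L_1'$ is centred and satisfies (\ref{fourth}) with $c_2>0$.

Put $n:=m_1$. The multiplier $\mathfrak m(\xi)=(-i\xi_1)^n/p(-i\xi)$ is bounded. The distribution $\partial_1^nv-T_{\mathfrak m}\dot Z$ is a stationary solution of (\ref{pde}), so it is constant by Theorem \ref{mackey}. Fix a real $\varphi\in\mathcal D(\bR^d)$ with integral $1$, let $\tau_h\varphi:=\varphi(\cdot+he_1)$, and put $\varphi_h:=(\tau_h-1)^{n+1}\varphi$. Then $\varphi_h$ is the image under $(-\partial_1)^n$ of a test function with integral $0$. Therefore
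\[
\langle v,\varphi_h\rangle=\langle\dot Z,g_h\rangle,\qquad\cF g_h(\xi)=\frac{(e^{ih\xi_1}-1)^{n+1}\cF\varphi(\xi)}{p(-i\xi)} .
\]
The left-hand side is a fixed linear combination of $n+2$ random variables, each distributed as $\langle v,\varphi\rangle$. So it is tight as $h\to\infty$.

On the other hand, for every $\delta>0$ the Riemann--Lebesgue lemma gives
\[
\lim_{h\to\infty}\int_{|\xi|>\delta}|\cF g_h|^2\,d\xi=\binom{2n+2}{n+1}\int_{|\xi|>\delta}\frac{|\cF\varphi(\xi)|^2}{|p(-i\xi)|^2}\,d\xi .
\]
The last integral diverges as $\delta\to0$, so $\|g_h\|_2\to\infty$. Splitting the Fourier integral at $|\xi|=1$ shows that $\|g_h\|_\infty\le C\|g_h\|_2+C$. Hence $\|g_h\|_4\le C\|g_h\|_2$ for large $h$. By (\ref{fourth}) and the Paley--Zygmund inequality, there is a $c>0$ such that $\bP(|\langle\dot Z,g_h\rangle|\ge c\|g_h\|_2)\ge c$ for large $h$. This contradicts tightness.
\end{proof}

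\end{document}
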